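\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\pd}{\partial}
\newcommand{\kk}{\Bbbk}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sch}{\mathbb S}

\title{Complete syzygies of Feynman integrals in parametric representation\\ at any loop order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Chen's parametric representation, IBP relations without dimensional shift come from the syzygies of one homogeneous polynomial $F$. These have so far been computed example by example. We solve the syzygy equation in closed form for every complete integral family, with any number $L$ of loops, any number $E$ of independent external momenta, and arbitrary masses and kinematics. All solutions are generated by the linear fields known from momentum space, two explicit sets of Koszul fields of degree $L$, and exceptional fields which occur only for $E=1$ and $E=2$. We also find the minimal number of generators. For integrals without numerators, we give minimal generators for the sunset at any loop order, and reduce the equation for two-point graphs to a mass-independent system with linear entries.
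\end{abstract}

\section{Introduction}

Multi-loop amplitudes are computed by reducing their Feynman integrals to master integrals with integration-by-parts (IBP) identities \cite{Tkachov,CT}. The linear systems are large, so it pays to keep unwanted integrals out of them from the start. This leads to polynomial equations known as syzygy equations \cite{GKK,LZ}.

In the Baikov representation, the equation which removes the dimensional shift has been solved once and for all. B\"ohm, Georgoudis, Larsen, Schulze and Zhang proved that an explicit set of linear solutions is complete at any loop order \cite{Boehm}. Recent work constructs determinantal solutions of the more restrictive Baikov equation which also excludes doubled propagators \cite{PageSong,Coro}.

Less is known in Feynman parameter space. Lee proposed to derive IBP relations from the syzygies of the Lee--Pomeransky polynomial \cite{LP,Lee}. Bitoun, Bogner, Klausen and Panzer translated the momentum-space identities into first-order parametric annihilators, and compared them with the full annihilator in examples \cite{BBKP}. Chen introduced a homogeneous representation \cite{Chen1} and wrote the momentum-space identities in it \cite{Chen2}. Wang applied the syzygy method to Chen's polynomial $F$, solved the equation with {\sc Singular} for three two-loop graphs, and named the growing difficulty of this step as the obstacle at higher loops \cite{Wang}. The package CALICO finds the solutions up to a chosen degree from an ansatz \cite{Calico}. To our knowledge, no complete solution at general loop order has been given.

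In this paper we give one for all complete families, that is, families whose propagators and irreducible numerators span the scalar products. This is also the setting of \cite{Boehm}. The answer differs from the Baikov case. For $L,E\ge2$ the linear solutions are not complete, and generators of degree $L$ cannot be avoided. For three-point kinematics there are in addition two quadratic generators at every $L\geq2$. The linear solutions and the Koszul solutions are known. What is new is the quadratic pair and, above all, the proof that nothing else exists, together with the minimal count.

The paper is organized as follows. Section 2 reviews Chen's representation. Section 3 lists the generators and proves that they are complete and minimal. Sections 4, 5 and 6 return to the three examples of \cite{Wang}. The first two are extended to all loop orders, with no numerators added. The proofs of three lemmas are collected in the appendices.

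\section{Review of Chen's method}

Consider the integrals
\begin{equation}
I(\nu_1,\dots,\nu_n)=\int\prod_{j=1}^L\frac{d^Dl_j}{i\pi^{D/2}}\prod_{i=1}^n(-D_i)^{-\nu_i}
\end{equation}
with independent external momenta $p_1,\dots,p_E$. Write
\begin{equation}
\sum_{i=1}^n x_iD_i=\sum_{j,k}M_{jk}\,l_j\cdot l_k+2\sum_{j,a}Q_{ja}\,l_j\cdot p_a+C .
\end{equation}
The symmetric $L\times L$ matrix $M$, the $L\times E$ matrix $Q$ and the scalar $C$ are linear in $x$. We set
\begin{equation}
U=\det M,\quad N=\adj M,\quad g_{ab}=-p_a\cdot p_b,\quad \Gamma=QgQ^T,\quad t=x_{n+1}-C,
\end{equation}
where $\adj$ is the adjugate, so that $MN=U\mathbf 1$. Chen's polynomial is
\begin{equation}\label{F}
F=tU-\tr(N\Gamma).
\end{equation}
It is homogeneous of degree $L+1$, and the representation reads \cite{Chen1}
\begin{equation}\label{rep}
I(\nu)=\Gamma(D/2)\int d\Pi^{(n+1)}\prod_{i=1}^{n+1}\frac{x_i^{\nu_i-1}}{\Gamma(\nu_i)}\,F^{-D/2},
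\qquad \sum_{i=1}^{n+1}\nu_i=\frac{(L+1)D}{2}.
\end{equation}
Here $\Gamma(\cdot)$ is Euler's function and $d\Pi^{(n+1)}$ is the projective measure. The choice $x_{n+1}=1$ gives the Lee--Pomeransky representation. As usual, \eqref{rep} is continued analytically in $D$ and $\nu$, so that boundary terms and numerators are included as non-positive indices.

A \emph{syzygy} is a polynomial vector field $\delta=\sum_i z_i\,\pd/\pd x_i$ such that
\begin{equation}\label{syz}
\delta F=BF
\end{equation}
for some polynomial $B$. Then $\delta+\frac D2B$ annihilates $F^{-D/2}$. Under the integral \eqref{rep}, multiplication by $x_i$ raises $\nu_i$ and gives a factor $\nu_i$, while $-\pd/\pd x_i$ lowers $\nu_i$ \cite{Lee,BBKP}. So a syzygy of degree $k$, with $z_i=\sum_\alpha z_{i,\alpha}x^\alpha$ and $B=\sum_\alpha B_\alpha x^\alpha$, gives the relation
\begin{equation}\label{ibp}
\sum_{i,\alpha}z_{i,\alpha}\,(\nu)_\alpha\,I(\nu+\alpha-e_i)=\frac D2\sum_\alpha B_\alpha\,(\nu)_\alpha\,I(\nu+\alpha),
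\end{equation}
in which all integrals have the same dimension. Here $(\nu)_\alpha$ is the product of the $n+1$ rising factorials $(\nu_i)_{\alpha_i}$, evaluated at $\nu_{n+1}=(L+1)D/2-k+1-\sum_{i\le n}\nu_i$. Only the first $n$ indices are arguments of $I$.

We call the family \emph{complete} if the linear map $(x_1,\dots,x_n)\mapsto(M,Q)$ is invertible, so that $n=L(L+1)/2+LE$. Independent propagators can always be completed by adding irreducible numerators. For a complete family $(M,Q,t)$ are linear coordinates, and $F$ does not depend on the masses in these coordinates. We specify a vector field by $(\delta M,\delta Q,\delta t)$. To return to the $x_i$, apply the inverse linear map to $(\delta M,\delta Q)$ to get $z_1,\dots,z_n$, and put $z_{n+1}=\delta t+C(z)$.

\section{The complete solution of the syzygy equation}

Let $\kk$ be a field of characteristic zero which contains the kinematic quantities, either as numbers or as symbols. Let $R=\kk[M,Q,t]$. The syzygies form a graded $R$-module. Generation and minimality are not affected by extending $\kk$, so in proofs we take $\kk$ algebraically closed. We assume $\det g\ne0$ until section \ref{sec:var}, where this assumption is removed.

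\subsection{The generators}

The first group of solutions is linear:
\begin{equation}\label{lin}
\begin{array}{c|cccc}
 &\delta M&\delta Q&\delta t&B\\ \hline
X_A&AM+MA^T&AQ&0&2\tr A\\
T_P&0&MP&2\tr(PgQ^T)&0\\
W_\Omega&0&Q\Omega g^{-1}&0&0\\
H&0&Q&2t&2
\end{array}
\end{equation}
Here $A$ is an $L\times L$ matrix, $P$ is an $L\times E$ matrix, and $\Omega$ is an antisymmetric $E\times E$ matrix. As generators, these run over bases of constant matrices. Each line is checked at once from $F=U\,(t-\tr M^{-1}\Gamma)$. The fields $X$ and $T$ correspond to the $L(L+E)$ momentum-space identities \cite{BBKP,Chen2}, $W$ corresponds to Lorentz invariance, and $\frac12(X_{\mathbf 1}+H)$ is the Euler field.

The second group has degree $L$ and $B=0$. For constant vector fields $\pd,\pd'$, the Koszul field is $K(\pd,\pd')=(\pd F)\,\pd'-(\pd'F)\,\pd$. Such fields are often called trivial syzygies \cite{LV}. We need only
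\begin{equation}\label{kos}
K_{ij,kl}=K\Big(\frac{\pd}{\pd M_{ij}},\frac{\pd}{\pd M_{kl}}\Big),\qquad
K'_{ijk,a}=K\Big(\frac{\pd}{\pd Q_{ka}},\frac{\pd}{\pd M_{ij}}\Big)\quad(i\le j\le k),
\end{equation}
with one $K_{ij,kl}$ for each unordered pair of distinct variables $M_{ij},M_{kl}$.

The third group is exceptional, and has $\delta t=0$ and $B=0$:
\begin{align}
E=1:&&Z_v:&\quad\delta M=g\,(vQ^T+Qv^T),&\delta Q&=t\,v,\label{Z1}\\
E=2:&&Z_\Sigma:&\quad\delta M=Q\Sigma Q^T,&\delta Q&=\tfrac12\,t\,Q\Sigma g^{-1}.\label{Z2}
\end{align}
Here $v$ runs over a basis of $\kk^L$, and $\Sigma$ over a basis of the two-dimensional space of symmetric $2\times2$ matrices with $\tr(\Sigma g^{-1})=0$. The field $Z_v$ is checked in section \ref{sec:proof}. For $Z_\Sigma$ we have $\delta\Gamma=t\,\delta M$. With the $2\times2$ matrix $h=Q^TM^{-1}Q$, this gives
\begin{equation}
\delta F=-\tr(\delta N\,\Gamma)=-U\big[\tr(h\Sigma)\tr(hg)-\tr(h\Sigma hg)\big]=-U\det h\,\det g\;\tr(\Sigma g^{-1})=0 .
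\end{equation}

\begin{theorem}\label{main}
For a complete family with $L\ge1$, arbitrary masses and $\det g\neq0$, the solutions of \eqref{syz} are generated over $R$ by the following fields.
\begin{center}
\begin{tabular}{ll}
$E=0$:& \eqref{lin};\\
$E=1$:& \eqref{lin} and \eqref{Z1};\\
$E=2$:& \eqref{lin}, \eqref{kos} and \eqref{Z2};\\
$E\ge3$:& \eqref{lin} and \eqref{kos}.
\end{tabular}
\end{center}
For $L,E\ge2$ this generating set is minimal. It consists of
\begin{equation}
L^2+LE+\binom E2+1\ \text{ linear fields},\qquad
\binom{L(L+1)/2}{2}+E\binom{L+2}{3}\ \text{ fields of degree }L,
\end{equation}
and two further quadratic fields if $E=2$.
\end{theorem}

\subsection{Three lemmas}

All fields \eqref{lin} satisfy $\delta U\in(U)$. Our strategy is to bring an arbitrary syzygy to this form, by studying it where $M$ has one or two null vectors. In this subsection $L\ge2$.

For one null vector $u=(u_1,\dots,u_L)^T$, let $\ell$ be the row of the $L+E$ forms $u^T(M\,|\,Q)$, and let
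\begin{equation}
Y_1=\{([u],M,Q,t):\ Mu=0,\ Q^Tu=0\}.
\end{equation}
This is a vector bundle over $\mathbb P^{L-1}$, and the points where $M$ has corank one are dense in it. Whenever $M$ has corank one and kernel $u$,
\begin{equation}\label{cuu}
N=c\,uu^T,\qquad c\ne0 .
\end{equation}

\begin{lemma}\label{l1}
The following statements hold for any $E\ge0$, also if $R$ contains further variables.
\begin{enumerate}
\item[(a)] A form $\varphi\in R[u]$ of positive degree in $u$ which vanishes on $Y_1$ lies in the ideal generated by the $\ell_\alpha$.
\item[(b)] If $\sum_\alpha\varphi_\alpha\ell_\alpha=0$, with $\varphi_\alpha\in R[u]$ linear in $u$, then $\varphi=\ell\,\Theta$ for an antisymmetric matrix $\Theta$ over $R$.
\item[(c)] If $S$ is a symmetric matrix over $R$ and $\tr(NS)\in(U)$, then $S=AM+MA^T$ for a matrix $A$ over $R$.
\end{enumerate}
\end{lemma}

Part (c) is known from J\'ozefiak's resolution \cite{Joz}, which is also the tool used in \cite{Boehm}.

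For two null vectors, let
\begin{equation}
Y_2=\{(\Lambda,M,Q,t):\ \Lambda\subset\ker M,\ \dim\Lambda=2\},
\end{equation}
which is a vector bundle over the Grassmannian of planes. At a point of $Y_2$, choose a unimodular basis in which $\Lambda$ is spanned by two basis vectors. Let $\kappa$ be the determinant of the remaining $(L-2)\times(L-2)$ block of $M$, with $\kappa=1$ for $L=2$. For a symmetric matrix $S$, let $S|_\Lambda$ be its $2\times2$ block on $\Lambda$, and let $\pd_S$ be the derivative in the direction $\delta M=S$. Since $\det(M+S)=\kappa\det(S|_\Lambda)+O(S^3)$, we have on $Y_2$
\begin{equation}\label{hess}
U=0,\qquad N=0,\qquad \pd_S\pd_{S'}U=\kappa\,\langle S,S'\rangle .
\end{equation}
Here $\langle S,S'\rangle=S_{11}S'_{22}+S_{22}S'_{11}-2S_{12}S'_{12}$ is computed from the blocks on $\Lambda$, and is a non-degenerate pairing of these blocks. Because $F=tU-\pd_\Gamma U$, it follows that on $Y_2$
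\begin{equation}\label{FY2}
F=0,\qquad \frac{\pd F}{\pd t}=0,\qquad\frac{\pd F}{\pd Q}=0,\qquad \pd_SF=-\kappa\,\langle S,\Gamma\rangle .
\end{equation}

\begin{lemma}\label{l2}
Let $E\ge2$, and let $S$ be a symmetric matrix over $R$ with $\langle S,\Gamma\rangle=0$ on $Y_2$. Then there is an $R$-linear combination $\delta$ of the $K_{ij,kl}$, and of the $Z_\Sigma$ if $E=2$, such that $(S-\delta M)|_\Lambda=0$ on $Y_2$.
\end{lemma}

\begin{lemma}\label{l3}
If $f\in R$ and its derivatives with respect to $M$ vanish wherever $M$ has corank two, then $f$ lies in the ideal generated by $U$ and the products $N_{ij}N_{kl}$.
\end{lemma}

\subsection{Proof of completeness}\label{sec:proof}

First let $L=1$. Then $F=tM-QgQ^T$ is a non-degenerate quadric, and its derivatives are independent linear forms. Hence every syzygy is a multiple of the Euler field plus a combination of Koszul fields. The latter are $X_{1/2}-\frac12H$, the fields $T$, combinations of the $W$, and the fields $K'$. For $E=1$, $K'$ is proportional to $Z_v$. From now on $L\ge2$.

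For $E=1$ we have
\begin{equation}\label{Mhat}
F=g\det\hat M,\qquad \hat M=\begin{pmatrix}M&Q\\Q^T&t/g\end{pmatrix}.
\end{equation}
By Lemma \ref{l1}(c) applied to $\hat M$, the syzygies are exactly the fields $\delta\hat M=\hat A\hat M+\hat M\hat A^T$. The four blocks of $\hat A$ give $X_A$, $Z_v/g$, $T_P$ and $H$.

For $E=0$, equation \eqref{syz} with $F=tU$ implies $\delta U\in(U)$, and only Step 4 below is needed. Now let $E\ge2$, and let $\delta$ be any syzygy. We simplify $\delta$ by subtracting generators with polynomial coefficients, and keep the name $\delta$ for what remains.

\paragraph{Step 1.} By \eqref{syz} and \eqref{FY2}, $\kappa\langle\delta M,\Gamma\rangle=0$ on $Y_2$. Since $Y_2$ is irreducible and $\kappa$ is not identically zero, $\langle\delta M,\Gamma\rangle=0$ on $Y_2$. By Lemma \ref{l2} we may assume that $\delta M|_\Lambda=0$ on $Y_2$.

\paragraph{Step 2.} Consider the polynomial $\delta U=\tr(N\delta M)$. It vanishes on $Y_2$. By \eqref{hess}, its derivative there in the direction $S$ is $\kappa\langle S,\delta M\rangle=0$. Lemma \ref{l3} gives
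\begin{equation}
\delta U\equiv\sum r_{ijkl}N_{ij}N_{kl}\pmod U,\qquad r_{ijkl}\in R .
\end{equation}
Put $\varphi(u)=\sum r_{ijkl}u_iu_ju_ku_l$. By \eqref{cuu}, $\delta U=c^2\varphi(u)$ wherever $M$ has corank one.

\paragraph{Step 3.} Take a point of $Y_1$ where $M$ has corank one. The columns of $Q$ are orthogonal to $u$, so $Q=MP$ for a numerical matrix $P$. Thus $NQ=0$, and $F=0$ and $\tr(N\delta\Gamma)=0$ at this point. Applying $\delta$ to $MN=U\mathbf 1$ and multiplying on the right by $M$ gives $M\,\delta N\,M=\delta U\,M$ there. Therefore
\begin{equation}
0=\delta F=t\,\delta U-\tr(\delta N\,\Gamma)=\big(t-\tr(MPgP^T)\big)\,\delta U .
\end{equation}
The coordinate $t$ is unconstrained on $Y_1$, so $\delta U=0$ at all such points. Hence $\varphi$ vanishes on $Y_1$.

By Lemma \ref{l1}(a), modulo the entries of $Mu$, the quartic $\varphi$ is an $R$-linear combination of the forms $u_iu_ju_k(u^TQg)_a$ with $i\le j\le k$. On the other hand, wherever $M$ has corank one,
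\begin{equation}\label{KU}
K'_{ijk,a}U=-2(2-\delta_{ij})\,N_{ij}(NQg)_{ka}=-2(2-\delta_{ij})\,c^2\,u_iu_ju_k\,(u^TQg)_a .
\end{equation}
After subtracting a combination of the $K'$, the polynomial $\delta U$ therefore vanishes at all points of corank one. These points are dense in the hypersurface $U=0$, and $U$ is irreducible. So $\delta U\in(U)$.

\paragraph{Step 4.} Lemma \ref{l1}(c) now gives $\delta M=AM+MA^T$. Subtracting $X_A$ we reach $\delta M=0$. Subtracting a multiple of $H$ we also reach $B=0$. Equation \eqref{syz} becomes
\begin{equation}\label{last}
U\,\delta t=\tr(N\,\delta\Gamma).
\end{equation}
By Lemma \ref{l1}(c) again, $\delta\Gamma=A'M+MA'^T$. Contracting with $u$ on both sides, we get
\begin{equation}
(u^T\delta Q\,g)(Q^Tu)-(u^TA')(Mu)=0 .
\end{equation}
This is a relation of the kind in Lemma \ref{l1}(b). Its last $E$ coefficients give $\delta Q\,g=M\Theta_{12}+Q\Theta_{22}$, with $\Theta_{22}$ antisymmetric. Subtracting $T_P$ with $P=\Theta_{12}g^{-1}$ and $W_\Omega$ with $\Omega=\Theta_{22}$, we reach $\delta Q=0$. Then \eqref{last} gives $\delta t=0$, so $\delta=0$. \qed

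\subsection{Proof of minimality}

Let $L,E\ge2$. We show that no generator is an $R$-linear combination of the others.

The fields \eqref{lin} are linearly independent over $\kk$. Indeed, in a vanishing combination $\delta M=0$ forces $A=0$. Then $\delta t=0$ removes $T$ and $H$, and $\delta Q=0$ removes $W$. All other generators have degree at least two, so no linear generator is redundant.

For the others we use the $R$-linear map $\delta\mapsto\delta U\bmod U$, which kills \eqref{lin}. The images are homogeneous in $M$ and in $Q$ separately, and do not involve $t$. Their degrees in $(M,Q)$ are
\begin{equation}
K':\ (2L-2,\,1),\qquad K:\ (2L-3,\,2),\qquad Z_\Sigma:\ (L-1,\,2).
\end{equation}
For $E=2$, take a basis of external momenta in which
\begin{equation}\label{null}
g=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Q=(q\,|\,\bar q),\qquad\Gamma=q\bar q^T+\bar qq^T .
\end{equation}
The two fields $Z_\Sigma$ can then be chosen with $\delta M=qq^T$ and $\delta M=\bar q\bar q^T$. Their images have $\deg_q-\deg_{\bar q}=\pm2$, while this difference is zero for the images of the $K$.

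Comparing these degrees, an image can only be expressed through images of its own type, with constant coefficients. It remains to show linear independence within each type. For $K'$ it follows from \eqref{KU}, since $u$ and $Q$ are arbitrary there. For $Z_\Sigma$ the images are $c\,(u\cdot q)^2$ and $c\,(u\cdot\bar q)^2$ at corank one.

For $K$, the map $S\wedge S'\mapsto K(\pd_S,\pd_{S'})U\bmod U$ is $GL_L$-equivariant up to a power of the determinant. Its source $\bigwedge^2\Sym^2\kk^L$ is irreducible, so it suffices to see that the map is not zero. By \eqref{FY2}, the field $K(\pd_S,\pd_{S'})$ has
\begin{equation}\label{Kres}
\delta M|_\Lambda=-\kappa\big(\langle S,\Gamma\rangle S'-\langle S',\Gamma\rangle S\big)\big|_\Lambda
\end{equation}
on $Y_2$, which is non-zero for suitable $S,S'$. By \eqref{hess}, $\delta U$ then has a non-zero first derivative at some point of $Y_2$. No multiple of $U$ has this property. This completes the proof of Theorem \ref{main}. \qed

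\subsection{Degenerate kinematics and the Lee--Pomeransky form}\label{sec:var}

Suppose that $g$ has rank $E'<E$. In a suitable basis of external momenta, $F$ does not depend on $E-E'$ columns of $Q$. Expanding \eqref{syz} in these variables, we see that the syzygies are generated by the derivatives with respect to them, together with the fields of Theorem \ref{main} for $E'$. The same argument applies if the propagators span all scalar products but are linearly dependent. Thus all kinematic points are covered.

Next let $G=F|_{x_{n+1}=1}$ be the Lee--Pomeransky polynomial. By Euler's identity, a syzygy $(z,B)$ of $F$ gives the syzygy
\begin{equation}\label{LPs}
\big(z_i-x_iz_{n+1},\ \ B-(L+1)z_{n+1}\big)\big|_{x_{n+1}=1}
\end{equation}
of $G$. Every syzygy of $G$ arises in this way, since it can be homogenized to a syzygy of $F$ with $z_{n+1}=0$. Syzygies of $G$ are equivalent to first-order annihilators of $G^{-D/2}$ \cite{BBKP,Calico}. So Theorem \ref{main} and \eqref{LPs} give all first-order parametric annihilators of every complete family.

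\section{Example 1: massive sunset at any loop order}

We now leave out the numerators, as is done in \cite{Wang}. The $L$-loop sunset has $n=L+1$ propagators with masses $m_i$. We take $L\ge2$ and $s=p^2\ne0$. Its polynomial is
\begin{equation}
F=\tau\sum_{i=1}^n\prod_{j\le n,\,j\ne i}x_j-s\,x_1\cdots x_n,\qquad \tau=x_{n+1}+\sum_{i=1}^nm_i^2x_i .
\end{equation}
In the coordinates $y_0=-\tau/s$ and $y_i=x_i$ for $1\le i\le n$, we have $F=-s\psi$, where
\begin{equation}
\psi=\sum_{i=0}^nP_i,\qquad P_i=\prod_{k\ne i}y_k .
\end{equation}
We write $\pd_i=\pd/\pd y_i$ and $P_{ij}=\prod_{k\ne i,j}y_k$. Then $\pd_i\psi=\sum_{j\neq i}P_{ij}$ and $y_i\pd_i\psi=\psi-P_i$. The second identity shows that $V_i=s\,(y_i^2\pd_i-y_0^2\pd_0)$ is a syzygy for $1\le i\le n$. In the original variables it reads
\begin{equation}\label{V}
V_i=s\,x_i^2\frac{\pd}{\pd x_i}+(\tau^2-s\,m_i^2x_i^2)\frac{\pd}{\pd x_{n+1}},\qquad B=\tau+s\,x_i .
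\end{equation}

\begin{proposition}\label{sun}
For arbitrary masses, the syzygies of the $L$-loop sunset are minimally generated by the Euler field, the $L+1$ quadratic fields $V_i$, and the $\binom{L+2}2$ fields $K_{ij}=(\pd_j\psi)\pd_i-(\pd_i\psi)\pd_j$ of degree $L$.
\end{proposition}

\begin{proof}
Let $\delta=\sum z_i\pd_i$ satisfy $\delta\psi=B\psi$. Setting $y_i=y_j=0$ gives $(z_i+z_j)P_{ij}=0$ there, so $z_i+z_j\in(y_i,y_j)$. Using this for the three pairs among distinct $i,j,k$, we find $z_i\in(y_i,y_j,y_k)$. Hence a monomial of $z_i$ which does not contain $y_i$ misses at most one other variable, and
\[
z_i=y_ic_i+\sum_{j\ne i}c_{ij}P_{ij}.
\]
Setting $y_i=y_j=0$ again gives $c_{ij}+c_{ji}\in(y_i,y_j)$. Multiples of $y_i$ in $c_{ij}$ can be moved into $y_ic_i$, so we may assume $c_{ij}=-c_{ji}$. Since $\pd_j\psi\equiv P_{ij}$ modulo $y_i$, subtracting $\sum_{i<j}c_{ij}K_{ij}$ leaves a syzygy of the form $z_i=y_ic_i$.

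The equation now reads $\sum_i(c_i-c)P_i=0$, with $c=\sum_i c_i-B$. Setting $y_i=0$ shows that $c_i-c=y_id_i$, and then $\sum_i d_i=0$. Thus
\[
\delta=c\sum_i y_i\pd_i+\frac1s\sum_{i\ge1}d_iV_i .
\]

For minimality, consider $z_i$ modulo $(y_i,y_j)$. It equals $P_{ij}$ for $K_{ij}$ and vanishes for every other generator, so $K_{ij}$ cannot be omitted and can occur in no relation expressing another generator of degree at most $L$. No non-zero constant combination of the $V_i$ is a multiple of the Euler field. Finally, the Euler field is the only generator of degree one.
\end{proof}

For $L=2$ we get one linear and $3+6$ quadratic generators, in agreement with the ten found by {\sc Singular} in \cite{Wang}. The generators called $g_1$ and $g_3$ there correspond to $V_3$ and $(V_2-V_3)/s$.

Inserting \eqref{V} into \eqref{ibp} gives, for each $i$,
\begin{multline}
s\,\nu_i\Big[\big(\nu_i+1-\tfrac D2\big)I(\nu+e_i)-(\nu_i+1)\,m_i^2\,I(\nu+2e_i)\Big]\\
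+\omega\big(\omega+1-\tfrac D2\big)I(\nu)+\big(2\omega-\tfrac D2\big)(\Delta I)(\nu)+(\Delta^2I)(\nu)=0,
\end{multline}
where $\omega=(L+1)D/2-1-\sum_{j\le n}\nu_j$ and $(\Delta I)(\nu)=\sum_jm_j^2\nu_jI(\nu+e_j)$. Second-order relations of this kind are known, see \cite{Tarasov,Flieger}. Proposition \ref{sun} adds that the fields behind them generate all syzygies modulo the Euler and Koszul fields, at every loop order.

\section{Example 2: double triangle and other two-point graphs}

The double triangle has $L=2$, $E=1$ and five propagators, so it is a complete family as it stands. In the labelling of \cite{Wang}, with $s=p^2\neq0$, equation \eqref{Mhat} becomes $F=-s\det\hat M$ with
\begin{equation}
\hat M=\begin{pmatrix}x_1+x_3+x_4&x_3&-x_4\\x_3&x_2+x_3+x_5&x_5\\-x_4&x_5&x_4+x_5+y_0\end{pmatrix},
\qquad y_0=-\frac1s\Big(x_6+\sum_{i=1}^5m_i^2x_i\Big).
\end{equation}
By Theorem \ref{main}, the syzygies are generated by the nine fields $\delta\hat M=\hat A\hat M+\hat M\hat A^T$. Those with $B=0$ have $\tr\hat A=0$. This accounts for the eight linear generators found in \cite{Wang}.

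The same description holds for two-point graphs at any loop order, without completing the family. Let the propagators be $D_e=(a_e\cdot l+b_ep)^2-m_e^2$ for $e=1,\dots,n$. Define $y_0,\dots,y_n$ as in section 4, and put $\hat a_e=(a_e,b_e)^T$ and $\hat a_0=(0,\dots,0,1)^T$. Then
\begin{equation}
F=-s\det\hat M,\qquad\hat M=\sum_{e=0}^ny_e\,\hat a_e\hat a_e^T .
\end{equation}
This is the loop matrix of the \emph{closed graph}, obtained by joining the two external legs into a new edge $0$.

\begin{proposition}\label{two}
Let $L\ge1$ and $s\ne0$, and let the closed graph be 2-connected and free of self-loops. For arbitrary masses, $\sum_ez_e\,\pd/\pd y_e$ is a syzygy if and only if
\begin{equation}\label{linsys}
\sum_{e=0}^nz_e\,\hat a_e\hat a_e^T=\hat A\hat M+\hat M\hat A^T
\end{equation}
for some polynomial matrix $\hat A$. In that case $B=2\tr\hat A$.
\end{proposition}

\begin{proof}
We combine two published results. Denham, Schulze and Walther \cite[Main Theorem]{DSW} show that, if the vectors $\hat a_e$ realize a connected matroid of rank at least two, then the submaximal minors of $\hat M$ generate an ideal of codimension three. Our vectors realize the cographic matroid of the closed graph, which is connected and has rank $L+1$.

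J\'ozefiak \cite{Joz} resolves the ideal of submaximal minors of a symmetric matrix when this ideal has grade three. In particular, every symmetric $S$ with $\tr(\adj(\hat M)S)=0$ then has the form $\hat A\hat M+\hat M\hat A^T$ with $\tr\hat A=0$.

For a syzygy, apply this to $S=\sum_ez_e\hat a_e\hat a_e^T-B\hat M/(L+1)$. This gives \eqref{linsys}. The converse, and the value of $B$, follow from $\delta\det\hat M=\tr(\adj(\hat M)\,\delta\hat M)$.
\end{proof}

The coefficients of the system \eqref{linsys} are integers and integer linear forms, at every loop order. They contain neither the masses nor $s$. One solution of this system therefore serves for all mass assignments of all two-point graphs with the same closed graph.

\section{Example 3: topology F}

The third example of \cite{Wang} has $L=2$, $E=3$ and $p_a^2=0$. With its two numerators $D_8$ and $D_9$ included, the family is
\begin{equation}
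\begin{aligned}
\{D_i\}=\{&(l_1-p_1)^2,\ l_1^2,\ (l_1+p_2)^2,\ (l_1+l_2-p_1)^2-m^2,\ l_2^2-m^2,\ (l_2+p_3)^2-m^2,\\
&(l_1+l_2+p_2+p_3)^2-m^2,\ (l_1+p_3)^2,\ (l_2-p_1)^2-m^2\}.
\end{aligned}
\end{equation}
With $s_{ab}=(p_a+p_b)^2$, we read off
\begin{equation}
\begin{gathered}
M=\begin{pmatrix}x_1+x_2+x_3+x_4+x_7+x_8&x_4+x_7\\x_4+x_7&x_4+x_5+x_6+x_7+x_9\end{pmatrix},\\
Q=\begin{pmatrix}-x_1-x_4&x_3+x_7&x_7+x_8\\-x_4-x_9&x_7&x_6+x_7\end{pmatrix},\qquad
t=x_{10}+m^2M_{22}-s_{23}x_7 .
\end{gathered}
\end{equation}
The family is complete. Indeed $x_7=Q_{22}$ and $x_4=M_{12}-Q_{22}$, and each remaining entry determines one more $x_i$. Also $\det g=-s_{12}s_{13}s_{23}/4$. When this is non-zero, Theorem \ref{main} gives a minimal set of 29 generators. There are 14 linear fields \eqref{lin}, twelve quadratic fields $K'_{ijk,a}$, and three quadratic fields $K_{ij,kl}$. At two loops the last three can be replaced by
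\begin{equation}
\delta M=A(tM-\Gamma)+(tM-\Gamma)A^T,\qquad\delta Q=0,\qquad\delta t=0,\qquad\tr A=0 ,
\end{equation}
because $\pd_SF=\tr(\adj(tM-\Gamma)S)$.

This is not the module with 55 generators computed in \cite{Wang}, which belongs to $F|_{x_8=x_9=0}$. The relations \eqref{ibp} obtained here hold for all nine indices. In particular they act directly on integrals with numerators, which need not be converted to shifted dimensions first.

Nothing in this example depends on the topology beyond the linear map $x\mapsto(M,Q,t)$. The minimal numbers of generators for some other cases are as follows.
\begin{center}
\begin{tabular}{c|cccccc}
$(L,E)$&$(2,2)$&$(2,3)$&$(2,4)$&$(3,2)$&$(3,3)$&$(4,3)$\\\hline
linear&10&14&19&17&22&32\\
exceptional quadratic&2&0&0&2&0&0\\
Koszul, of degree $L$&11&15&19&35&45&105
\end{tabular}
\end{center}

\section{Conclusion}

We have solved the syzygy equation of Chen's representation for all complete families, at any loop order and for arbitrary masses and kinematics. The generators are obtained from $M$, $Q$ and $t$ by substitution, so no Gr\"obner basis or ansatz is needed. They also give all first-order annihilators in the Lee--Pomeransky representation. Without numerators, we have found minimal generators for all sunset graphs with $L\ge2$ and $p^2\neq0$, and the exact linear description \eqref{linsys} for two-point graphs.

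Some questions are not settled here. For a graph with three or more legs, a syzygy of the complete family restricts to a syzygy of the numerator-free polynomial if its numerator components vanish when the numerator parameters do. We do not claim that every numerator-free syzygy arises in this way. We have not studied annihilators of higher order. Finally, the choice of the combinations which lower the propagator powers, as made in \cite{Wang}, remains a separate step, and we have not measured the effect of our generators on the running time of a reduction.

\appendix

\section{Proofs of Lemmas \ref{l1} and \ref{l3}}

\begin{proof}[Proof of Lemma \ref{l1}]
For each $u\ne0$, the $L+E$ equations $\ell_\alpha=0$ are independent linear conditions on $(M,Q)$. So they cut out $Y_1$ in $\mathbb P^{L-1}\times\operatorname{Spec}R$ as a smooth subscheme of codimension $L+E$. The Koszul complex with terms
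\[
\mathcal K_m=\textstyle\bigwedge^mR^{L+E}\otimes\cO(j-m)
\]
is therefore a resolution of $\cO_{Y_1}(j)$. Let $\mathcal C_m$ be the image of $\mathcal K_m$ in $\mathcal K_{m-1}$. The sequences $0\to\mathcal C_{m+1}\to\mathcal K_m\to\mathcal C_m\to0$ show that $H^0(\mathcal K_m)\to H^0(\mathcal C_m)$ is onto if $H^i(\mathcal K_{m+i})=0$ for all $i\ge1$.

For $i\geq 1$, the group $H^i(\cO(j-m-i))$ can be non-zero only if $i=L-1$ and $j-m-i\le-L$, which requires $m>j$. The map is thus onto for $1\le m\le j$. The case $m=1$ is (a), and the case $m=j=2$ is (b).

For (c), use (a) with $E=0$, treating $Q$ as further variables. By \eqref{cuu}, the form $u^TSu$ vanishes on a dense subset of $\{Mu=0\}$. Hence $u^TSu=2u^TAMu$ for some $A$, which is the claim.
\end{proof}

We now need some representation theory, for which we refer to \cite{Weyman}. Regard $M$ as a quadratic form on $V=\kk^L$, and the columns of $Q$ as linear forms. With $\Sch_\lambda$ the Schur functors,
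\begin{equation}\label{pleth}
\kk[M]=\Sym(\Sym^2V)=\bigoplus_\lambda\Sch_{2\lambda}V .
\end{equation}
Each partition $\lambda$ occurs once. The highest weight vectors are the monomials in the leading principal minors $\Delta_1,\dots,\Delta_L$ of $M$.

\begin{proof}[Proof of Lemma \ref{l3}]
This is a special case of the known structure of invariant ideals \cite{Abeasis}, and the argument is short. Expanding in $Q$ and $t$, we may take $f\in\kk[M]$. The polynomials with the stated property form a $GL(V)$-stable space, and the ideal in the lemma is also stable. So it suffices to treat a monomial in the $\Delta_j$.

At $M=\operatorname{diag}(1,\dots,1,0,0)$, the minors $\Delta_1,\dots,\Delta_{L-2}$ are non-zero and $\Delta_{L-1}$ vanishes exactly to first order. A monomial which vanishes to second order there is therefore divisible by $\Delta_L=U$ or by $\Delta_{L-1}^2=N_{LL}^2$.
\end{proof}

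\section{Proof of Lemma \ref{l2}}

We push a Koszul complex down from a vector bundle over a Grassmannian, following the geometric technique of Kempf, Lascoux and Weyman \cite{Weyman}. Let $\cS$ be the tautological plane bundle on $\Gr(2,V)$. We use Bott's theorem \cite[Ch.~4]{Weyman} for the bundle $\Sch_\alpha(V/\cS)\otimes\Sch_\beta\cS$, in the following form.
\begin{itemize}
\item If the sequence $(\alpha,\beta)$ is non-increasing, then $H^0=\Sch_{(\alpha,\beta)}V$ and all higher cohomology vanishes. Otherwise $H^0=0$.
\item If $(\alpha,\beta)+(L-1,\dots,1,0)$ has two equal entries, then all cohomology vanishes.
\end{itemize}
On $Y_2$ the form $M$ descends to $V/\cS$. By \eqref{pleth}, the direct image of $\cO_{Y_2}$ on the Grassmannian is $\bigoplus_\lambda\Sch_{2\lambda}(V/\cS)\otimes\kk[Q,t]$, where $\lambda$ has at most $L-2$ parts.

\subsection{The Koszul complex}

Let $\mathcal L=(\det\cS^*)^{\otimes2}$. The pairing with $\Gamma$ is a map $\mu=\langle\,\cdot\,,\Gamma\rangle:\Sym^2\cS^*\to\mathcal L$ on $Y_2$, and $\kappa$ is a section of $\mathcal L^{-1}$. The Koszul complex of $\mu$ is
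\begin{equation}\label{cx}
0\to\det\cS\to\mathcal A\xrightarrow{\ d\ }\Sym^2\cS^*\xrightarrow{\ \mu\ }\mathcal L,
\qquad\mathcal A=\textstyle\bigwedge^2(\Sym^2\cS^*)\otimes\mathcal L^{-1}=\Sch_{(1,-1)}\cS .
\end{equation}
The hypothesis of the lemma says that $S|_\Lambda$ is a global section of $\ker\mu$. We need two facts about the first two terms.

\paragraph{(i) $H^1(Y_2,\det\cS)=0$.} The weights which occur are $(2\lambda,1,1)$. If $L=2$ or $\lambda_{L-2}\ge1$, the weight is non-increasing. Otherwise it ends in $(0,1,1)$, and adding $(2,1,0)$ produces two equal entries. In both cases $H^1=0$.

\paragraph{(ii) $H^0(Y_2,\mathcal A)$ is generated over $R$ by the sections $\kappa\,S_1\wedge S_2$, with $S_1,S_2$ constant.} By Bott's theorem,
\[
H^0(Y_2,\mathcal A)=\bigoplus_{\lambda_{L-2}\ge1}\Sch_{(2\lambda,1,-1)}V\otimes\kk[Q,t].
\]
For $L=2$ the sum has a single term. In general, the component of lowest degree has $\lambda=(1,\dots,1)$ and degree $L-2$ in $M$, and it is irreducible. The sections $\kappa\,S_1\wedge S_2$ span a non-zero invariant subspace of it, so they span all of it.

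Multiply the highest weight vector of this component by monomials in $\Delta_1,\dots,\Delta_{L-2}$. The products are non-zero, because $Y_2$ is irreducible and these minors do not vanish identically on it. They are highest weight vectors of all the weights $(2\lambda,1,-1)$ in the sum. Each weight occurs once, so (ii) follows.

\medskip
By \eqref{Kres}, $d(\kappa\,S_1\wedge S_2)$ is, up to sign, the block $\delta M|_\Lambda$ of the field $K(\pd_{S_1},\pd_{S_2})$. Facts (i) and (ii) thus give the following statement.
\begin{quote}
$(*)$\quad If \eqref{cx} is exact at $\det\cS$ and at $\mathcal A$, then every global section of the sheaf $\operatorname{im}d$ equals $\delta M|_\Lambda$ for an $R$-linear combination $\delta$ of the $K_{ij,kl}$.
\end{quote}

Locally on the Grassmannian, the $2E$ entries of $Q|_\Lambda$ are part of a system of linear fibre coordinates on $Y_2$. So \eqref{cx} is locally a flat pull-back of the Koszul complex of the three quadrics $\Gamma|_\Lambda$ in these $2E$ variables.

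\subsection{The case $E\ge3$}

The three quadrics vanish when the two rows $r_1,r_2\in\kk^E$ of $Q|_\Lambda$ are null and orthogonal for $g$. The locus with $r_1=0$ has dimension $E-1$. A non-zero null vector $r_1$ varies in dimension $E-1$. The form $g$ has rank $E-2\ge1$ on $r_1^\perp$, so $r_2$ then varies in dimension $E-2$.

The zero locus therefore has dimension $2E-3$, and the quadrics form a regular sequence. Hence \eqref{cx} is exact, $\ker\mu=\operatorname{im}d$, and $(*)$ proves the lemma.

\subsection{The case $E=2$}

Use the basis \eqref{null}, and write $(q_1,q_2)$ and $(\bar q_1,\bar q_2)$ for the restrictions of $q$ and $\bar q$ to $\Lambda$. The quadrics vanish where one of these pairs is zero, which has codimension two. By the depth sensitivity of the Koszul complex, \eqref{cx} is still exact at $\det\cS$ and at $\mathcal A$. It remains to find $\mathcal H=\ker\mu/\operatorname{im}d$.

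We work over $\kk[q_1,q_2,\bar q_1,\bar q_2]$, where
\[
\mu(S)=2\,(q_2,-q_1)\,S\,(\bar q_2,-\bar q_1)^T .
\]
Let $\mu(S)=0$, with the entries of $S$ of bidegree $(a,b)$ in $(q,\bar q)$. The three quadrics have no common zero on $\mathbb P^1\times\mathbb P^1$, so they give an exact complex
\[
0\to\cO(a-2,b-2)\to\cO(a-1,b-1)^3\to\cO(a,b)^3\to\cO(a+1,b+1)\to0 .
\]
If $a,b\ge1$, then $H^1(\cO(a-2,b-2))=0$, and so $S\in\operatorname{im}d$. If $b=0$, then $S\,(q_2,-q_1)^T=0$, and the symmetry of $S$ gives $S=f(q)\,qq^T$. No non-zero element of $\operatorname{im}d$ has $b=0$. The case $a=0$ is the same with $q$ and $\bar q$ exchanged.

It follows that the global sections $qq^T|_\Lambda$ and $\bar q\bar q^T|_\Lambda$ define an isomorphism
\[
\cO_{Y_+}\oplus\cO_{Y_-}\cong\mathcal H,\qquad Y_+=\{\bar q|_\Lambda=0\},\quad Y_-=\{q|_\Lambda=0\}.
\]
The direct image of $\cO_{Y_+}$ on the Grassmannian is $\Sym\big(\Sym^2(V/\cS)\oplus V/\cS\big)\otimes\kk[q,t]$. The ring $R$ is given by the same expression with $V$ in place of $V/\cS$. Decompose both into Schur functors. By Bott's theorem each map $\Sch_\lambda V\to H^0(\Sch_\lambda(V/\cS))$ is onto, so $R\to H^0(\cO_{Y_+})$ is onto. The same holds for $Y_-$.

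We can therefore subtract from $S$ polynomial multiples of $qq^T$ and $\bar q\bar q^T$, so that the class of $S|_\Lambda$ in $H^0(\mathcal H)$ vanishes. These two matrices are the components $\delta M$ of the two fields $Z_\Sigma$. What remains is a global section of $\operatorname{im}d$, and $(*)$ finishes the proof. \qed

\end{document}
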